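\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\d{\,\mathrm d}
\def\E{\mathbb E}
\def\PP{\mathbb P}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\T{\mathbb T}
\def\F{\mathcal F}
\def\B{\mathcal B}
\def\C{\mathcal C}
\def\dist{\operatorname{dist}}

\begin{document}

\title[Strong Markov superposition]{A sharp integrability threshold for the strong Markov superposition principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider stochastic differential equations (SDEs) on the torus with additive noise and a divergence-free drift $b$. The superposition principle lifts each bounded probability solution of the associated Fokker-Planck equation to a weak solution of the SDE, and we determine the integrability of $b$ under which the lift can be taken strong Markov. For a slowly growing weight $\omega$, this is possible for all finite energy solutions and all drifts with $|b|^2/\omega(|b|)\in L^1$ if $\int_1^\infty s^{-1}\omega(s)^{-1/2}\d s=\infty$. In dimension three and higher the condition is also necessary: without it, there is a drift for which no lift of the constant solution is strong Markov. In particular, the threshold is $|b|^2\log^{-2}(e+|b|)\in L^1$. We also construct a continuous planar vector field with a stationary solution that has a Markov lift, but no lift that is strong Markov even in the uncompleted filtration.
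\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $b$ be an integrable Borel vector field on the torus $\T^d=\R^d/\mathbb Z^d$, $d\ge2$, whose distributional divergence vanishes. The subject of this paper is the SDE
\begin{equation}\label{SDE}
\d X_t=b(X_t)\d t+\sqrt2\d W_t,\quad t\ge0,
\end{equation}
together with its Fokker-Planck equation
\begin{equation}\label{FPE}
\langle\mu_t,\varphi\rangle=\langle\mu_0,\varphi\rangle+\int_0^t\langle\mu_s,L\varphi\rangle\d s,\quad t\ge0,\quad\varphi\in C^\infty(\T^d),
\end{equation}
where $L:=\Delta+b\cdot\nabla$. A \emph{finite energy solution} of \eqref{FPE} is a weakly continuous curve of probability measures $\mu_t=\rho_t\d x$ satisfying \eqref{FPE}, with $\rho$ bounded and $\nabla\rho\in L^2((0,\infty)\times\T^d)$. The constant $\rho\equiv1$ is such a solution for every $b$.

\medskip

From now on $X$ is the canonical process on $C([0,\infty);\T^d)$, and we put $\F_t=\sigma(X_s:s\le t)$ and $\F_{t+}=\bigcap_{s>t}\F_s$. A \emph{lift} of a solution $\mu$ is a law $\PP$ under which $X_t\sim\mu_t$ for all $t$, and $\varphi(X_t)-\int_0^tL\varphi(X_s)\d s$ is a martingale for all test functions $\varphi$. Equivalently, it is the law of a weak solution of \eqref{SDE} with marginals $\mu$. By the superposition principle \cite{Am,Fi,Tr}, every finite energy solution has a lift. It may have many, and we ask whether one of them has the following property.

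\begin{definition}\label{def:SM}
A law $\PP$ is \emph{strong Markov} if, for every $(\F_{t+})$-stopping time $\tau$ with $\PP(\tau<\infty)>0$, the $\sigma$-algebra $\F_{\tau+}$ and the path $X_{\tau+\cdot}$ are conditionally independent given $(\tau,X_\tau)$ under $\PP(\,\cdot\,|\,\tau<\infty)$.
\end{definition}

\begin{remark}
The definition requires neither a transition function nor time homogeneity, and it holds for the law of any right process. Our negative result uses only this weak form, while our positive result proves the time-homogeneous form \eqref{SM} below.
\end{remark}

\subsection{Strong Markov lifts for incompressible drifts}

We call $\omega:[0,\infty)\to[1,\infty)$ a \emph{weight} if it is non-decreasing and $\omega(s^2)\le K\omega(s)$ for some $K<\infty$ and all $s\ge0$. Let $\B_\omega$ be the set of divergence-free vector fields on $\T^d$ with
\[
\int_{\T^d}\frac{|b|^2}{\omega(|b|)}\d x<\infty .
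\]
These fields belong to $L^p$ for all $p<2$. The answer to our question is decided by the condition
\begin{equation}\label{O}
\int_1^\infty\frac{\d s}{s\sqrt{\omega(s)}}=\infty .
\end{equation}
The first theorem is a strong Markov superposition principle under \eqref{O}.

\begin{theorem}\label{thm:pos}
Suppose that the weight $\omega$ satisfies \eqref{O} and that $b\in\B_\omega$. Then the constant solution has a lift $\PP$ such that:
\begin{enumerate}[(1)]
\item For each bounded Borel function $\Phi$ on the path space there is a bounded Borel function $p_\Phi$ on $\T^d$ such that, for every $(\F_{t+})$-stopping time $\tau$,
\begin{equation}\label{SM}
\E\big[\Phi(X_{\tau+\cdot})\,\big|\,\F_{\tau+}\big]=p_\Phi(X_\tau)\quad\text{a.s.\ on }\{\tau<\infty\}.
\end{equation}
\item Each finite energy solution $(\rho_t\d x)_{t\ge0}$ has the lift $\rho_0(X_0)\,\PP$, which also satisfies \eqref{SM}.
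\end{enumerate}
\end{theorem}

The second theorem shows that \eqref{O} cannot be weakened.

\begin{theorem}\label{thm:neg}
Suppose that $d\ge3$ and that the weight $\omega$ violates \eqref{O}. Then there is $b\in\B_\omega$, smooth outside a compact set of zero $(d-2)$-dimensional Hausdorff measure, such that no lift of the constant solution is strong Markov.
\end{theorem}

Taking $\omega(s)=\log^\gamma(e+s)$ gives the following.

\begin{corollary}
Let $d\ge3$ and $\gamma\ge0$. Every finite energy solution has a strong Markov lift, for every divergence-free $b$ with $|b|^2\log^{-\gamma}(e+|b|)\in L^1$, if and only if $\gamma\le2$.
\end{corollary}

The strong Markov property of lifts was left open in \cite[Remark 2.10]{Tr}. Beznea, C\^impean and R\"ockner \cite{BCR} recently established it, by constructing a right process, under a restricted uniqueness hypothesis and regularity assumptions that include the local $H^1$ regularity of $\sqrt\rho$. Their setting allows general time-dependent coefficients. For additive noise and a drift that is square integrable against the marginals, Girsanov's theorem is available, and the construction of Markov diffusions with given marginals goes back to \cite{Ca,CL}. In the other direction, it is known that a process mimicking given marginals need not be strong Markov, see \cite[Example 3.12]{BS}. Theorem \ref{thm:pos} goes below square integrability and assumes no uniqueness. Theorem \ref{thm:neg} shows that ellipticity and regularity of the density cannot take the place of uniqueness: \emph{every} lift fails, although the noise is additive, the drift is autonomous and incompressible, and the density is constant.

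\medskip

The proof of Theorem \ref{thm:pos} combines three known techniques. They are Lipschitz truncation, which Zhikov \cite{Zh} used to prove uniqueness for elliptic equations with divergence-free drifts slightly below $L^2$; the forward-backward martingale decomposition of \cite{LZ}; and the duality method for energy solutions \cite{GuP,GrP}, which we apply at stopping times. The paper \cite{GrP} also studies non-uniqueness for singular divergence-free drifts. The drift in Theorem \ref{thm:neg} descends from Zhikov's example of non-uniqueness \cite{Zh}, in which a flux passes through a single point of $\R^3$ and the drift lies in $L^p$ only for $p<3/2$. We spread the flux over a Cantor set adapted to $\omega$, and derive a balance law for the angles at which an arbitrary lift enters and leaves this set.

\subsection{Stopping times of the uncompleted filtration}

In the theory of martingale problems \cite{SV} one often works with $(\F_t)$ in place of $(\F_{t+})$. We call a law \emph{raw strong Markov} if Definition \ref{def:SM} holds for $(\F_t)$-stopping times, with $\F_\tau$ in place of $\F_{\tau+}$. This weaker property can also fail, for a different reason. In the next statement $L=b\cdot\nabla$, the state space is $\R^2$, and test functions have compact support.

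\begin{theorem}\label{thm:raw}
Let $w:[0,\infty)\to(0,\infty)$ be non-increasing and integrable. Then there are a continuous $b:\R^2\to\R^2$ and a probability measure $\mu$ with $\operatorname{div}(b\mu)=0$ and $\int w(|x|)|b|\d\mu<\infty$ such that:
\begin{enumerate}[(1)]
\item The stationary solution $\mu_t\equiv\mu$ has a stationary Markov lift.
\item None of its lifts is raw strong Markov.
\end{enumerate}
\end{theorem}

For comparison, the non-integrable function $w(r)=1/(1+r)$ would place $b$ within the scope of the superposition principle of \cite{BRS}.

\subsection{Further remarks}

The proof of Theorem \ref{thm:pos} uses \eqref{O} only through the elliptic uniqueness result of Proposition \ref{pr:Liouville}. Hence that proposition must fail for the drift of Theorem \ref{thm:neg}. Thus, for $d\ge3$, condition \eqref{O} is also the exact threshold for the uniqueness of bounded $H^1$ solutions of $\lambda u-\Delta u+\operatorname{div}(bu)=f$.

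\medskip

Two questions are not settled here. We do not know the threshold for $d=2$, where Theorem \ref{thm:pos} applies but Theorem \ref{thm:neg} does not. We also do not know whether a raw strong Markov lift always exists when the coefficients are globally integrable against the marginals. Neither of our examples excludes this.

\subsection{Outline of the paper}

Section \ref{se:prelim} contains the analytic preliminaries. Theorems \ref{thm:pos}, \ref{thm:neg} and \ref{thm:raw} are proved in Sections \ref{se:pos}, \ref{se:neg} and \ref{se:raw}, respectively, and these three sections can be read in any order. The letter $C$ denotes finite constants that may change from line to line.

\section{Preliminaries on the resolvent equation}\label{se:prelim}

We begin with elementary properties of weights.

\begin{lemma}\label{le:weights}
Every weight satisfies $\omega(s)\le C\log^N(e+s)$ for some $N$. Moreover,
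\begin{align}
\frac{s^2}{\omega(s)}&\le C\,\frac{B^2}{\omega(B)},&&0\le s\le B,\quad B\ge1,\label{w1}\\
s\int_1^{G\vee1}\frac{\d\Lambda}{\sqrt{\omega(\Lambda)}}&\le C\Big(1+G^2+\frac{s^2}{\omega(s)}\Big),&&s,G\ge0.\label{w2}
\end{align}
\end{lemma}

\noindent\textbf{Proof.} The first claim follows from $\omega(2^{2^j})\le K^j\omega(2)$. If $s\ge\sqrt B$, then $\omega(s)\ge\omega(B)/K$. Otherwise $s^2/\omega(s)\le B\le CB^2/\omega(B)$. This proves \eqref{w1}. Splitting the integral in \eqref{w2} at $\sqrt s$ bounds the left-hand side by $s^{3/2}+\sqrt K\,Gs/\sqrt{\omega(s)}$. Since $s^{3/2}\le C(1+s^2/\omega(s))$, Young's inequality gives \eqref{w2}. \qed

\medskip

The next proposition is a variant of Zhikov's uniqueness theorem \cite{Zh}.

\begin{proposition}\label{pr:Liouville}
Suppose that \eqref{O} holds, $b\in\B_\omega$ and $\lambda>0$. If $u\in H^1(\T^d)\cap L^\infty(\T^d)$ satisfies $\int u\,(\lambda-L)\varphi\d x=0$ for all $\varphi\in C^\infty(\T^d)$, then $u=0$.
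\end{proposition}

\noindent\textbf{Proof.} By mollification and dominated convergence, every Lipschitz $\varphi$ satisfies
\begin{equation}\label{weak}
\int(\lambda u\varphi+\nabla u\cdot\nabla\varphi)\d x=\int u\,b\cdot\nabla\varphi\d x,\qquad\int b\cdot\nabla\varphi\d x=0 .
\end{equation}
Let $G\in L^2$ be the Hardy-Littlewood maximal function of $|\nabla u|$. For $x,y$ outside a null set one has
\[
|u(x)-u(y)|\le C\dist(x,y)\,\big(G(x)+G(y)\big),
\]
see \cite{Ha}. For large $\Lambda$ we may therefore find a $C\Lambda$-Lipschitz function $u_\Lambda$ with $|u_\Lambda|\le\|u\|_\infty$ that equals $u$ a.e.\ on $\{G\le\Lambda\}$. The gradients also agree a.e.\ on that set. Since $\Lambda^2|\{G>\Lambda\}|\to0$, it follows that $u_\Lambda\to u$ in $H^1$.

We apply the first identity in \eqref{weak} to $u_\Lambda$ and the second to $u_\Lambda^2$, and obtain
\[
\int(\lambda uu_\Lambda+\nabla u\cdot\nabla u_\Lambda)\d x=\int(u-u_\Lambda)\,b\cdot\nabla u_\Lambda\d x\le C\|u\|_\infty\,e(\Lambda),
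\]
where $e(\Lambda):=\Lambda\int_{\{G>\Lambda\}}|b|\d x$. By Fubini's theorem and \eqref{w2},
\[
\int_1^\infty\frac{e(\Lambda)\d\Lambda}{\Lambda\sqrt{\omega(\Lambda)}}=\int|b|\int_1^{G\vee1}\frac{\d\Lambda}{\sqrt{\omega(\Lambda)}}\d x<\infty .
\]
In view of \eqref{O}, $e(\Lambda)\to0$ along some sequence $\Lambda\to\infty$. Hence $\lambda\|u\|_2^2+\|\nabla u\|_2^2\le0$. \qed

\medskip

We will use this in a dual form. Let $\|h\|_{-1}$ denote the $H^{-1}$ norm, and define a seminorm on $L^1(\T^d)$ by
\[
\|k\|_*:=\inf\big\{\|k-h\|_1+\|h\|_{-1}:\ h\in C^\infty(\T^d)\big\}.
\]

\begin{corollary}\label{co:dense}
In the setting of Proposition \ref{pr:Liouville}, the space $(\lambda-L)C^\infty(\T^d)$ is dense in $L^1(\T^d)$ with respect to $\|\cdot\|_*$.
\end{corollary}

\noindent\textbf{Proof.} A linear functional that is continuous for $\|\cdot\|_*$ is continuous on $L^1$, so it is given by some $u\in L^\infty$. It also satisfies $|\int uh\d x|\le C\|h\|_{-1}$ for smooth $h$, so $u\in H^1$. If it vanishes on $(\lambda-L)C^\infty(\T^d)$, then $u=0$ by Proposition \ref{pr:Liouville}. The Hahn-Banach theorem gives the claim. \qed

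\section{Construction of a strong Markov lift}\label{se:pos}

\noindent\textbf{Proof of Theorem \ref{thm:pos}. Step 1 (Approximation).} Let $b_n$ be mollifications of $b$. They are smooth and divergence-free, and they converge to $b$ in $L^1$. Let $\PP^n$ be the law of the solution of \eqref{SDE} with drift $b_n$ and uniform initial law. All its marginals are uniform. For $s<t\le T$ and $R>0$,
\[
\int_s^t|b_n(X_u)|\d u\le R(t-s)+\int_0^T\big(|b_n|\mathbf 1_{\{|b_n|>R\}}\big)(X_u)\d u .
\]
As $R\to\infty$, the expectation of the last term tends to zero uniformly in $n$. Thus $(\PP^n)$ is tight. Let $\PP$ be a limit point, which again has uniform marginals.

Replacing $b_n$ by a continuous field $\widetilde b$ in the martingale problem on $[0,T]$ produces an error of expectation at most $T\|\nabla\varphi\|_\infty\|b_n-\widetilde b\|_1$. The same holds under $\PP$ with $b$ in place of $b_n$. Letting first $n\to\infty$ and then $\widetilde b\to b$ in $L^1$ shows that $\PP$ is a lift of the constant solution. The martingales involved are continuous, so they are also $(\F_{t+})$-martingales.

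\medskip

\noindent\textbf{Step 2 (Additive functionals).} For $\lambda>0$ and $k\in L^1$, set $I_t(k):=\int_0^te^{-\lambda s}k(X_s)\d s$. We claim that
\begin{equation}\label{add}
\E\Big[\sup_{t\ge0}|I_t(k)|\Big]\le C_\lambda\|k\|_* .
\end{equation}
The left-hand side is at most $\|k\|_1/\lambda$. So it suffices to bound it by $C_\lambda\|h\|_{-1}$ when $k=h$ is smooth.

Write $h=\psi-\Delta\psi$, so that $\|\psi\|_{H^1}=\|h\|_{-1}$. Under $\PP^n$, the reversed process $(X_{T-t})_{t\le T}$ is the stationary diffusion with drift $-b_n$. Let $M$ and $\widehat M$ be the martingales in the It\^o expansions of $\psi(X_t)$ and $\psi(X_{T-t})$. The drifts cancel when the two expansions are added:
\[
-2\int_0^t\Delta\psi(X_s)\d s=M_t+\widehat M_T-\widehat M_{T-t},\quad t\le T.
\]
Both $M_T$ and $\widehat M_T$ have second moment $2T\|\nabla\psi\|_2^2$. By Doob's inequality, $J_T:=\sup_{t\le T}|\int_0^th(X_s)\d s|$ has expectation at most $C(1+T)\|h\|_{-1}$ under $\PP^n$. Since $J_T$ is a bounded continuous function of the path, the same bound holds under $\PP$. An integration by parts gives $\sup_t|I_t(h)|\le\lambda\int_0^\infty e^{-\lambda T}J_T\d T$, and \eqref{add} follows.

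\medskip

\noindent\textbf{Step 3 (Resolvents at stopping times).} Fix $\lambda\in\N=\{1,2,\ldots\}$ and $f\in C(\T^d)$. By Corollary \ref{co:dense}, there are $v_n\in C^\infty(\T^d)$ with
\[
(\lambda-L)v_n=f+k_n,\qquad\|k_n\|_*\le2^{-n}.
\]
The process $e^{-\lambda t}v_n(X_t)+I_t(f+k_n)$ is a martingale dominated by an integrable random variable. For an $(\F_{t+})$-stopping time $\tau$, optional stopping gives, on $\{\tau<\infty\}$,
\[
e^{-\lambda\tau}v_n(X_\tau)=\E\big[I_\infty(f)-I_\tau(f)\,\big|\,\F_{\tau+}\big]+\E\big[I_\infty(k_n)-I_\tau(k_n)\,\big|\,\F_{\tau+}\big].
\]
By \eqref{add}, the last term has $L^1$ norm at most $C_\lambda2^{1-n}$, so it tends to zero a.s. Therefore
\[
\E\Big[\int_0^\infty e^{-\lambda s}f(X_{\tau+s})\d s\,\Big|\,\F_{\tau+}\Big]=\limsup_{n\to\infty}v_n(X_\tau)\quad\text{a.s.\ on }\{\tau<\infty\}.
\]
The Borel function $\limsup_nv_n$ does not depend on $\tau$, and we may truncate it at $\pm\|f\|_\infty/\lambda$.

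\medskip

\noindent\textbf{Step 4 (The strong Markov property).} Let $\mathcal H$ be the set of bounded Borel $\Phi$ for which there is a bounded Borel $p_\Phi$ satisfying \eqref{SM} for all $\tau$. This is a vector space containing the constants. It is closed under bounded pointwise limits, as one sees by taking a truncated upper limit of the functions $p_\Phi$. By Step 3, it contains $\int_0^\infty e^{-\lambda s}f(X_s)\d s$ for $\lambda\in\N$ and continuous $f$.

Fix $t>0$ and let $\lambda_j=\lceil j/(e^t-1)\rceil$. The probability density proportional to $e^{-\lambda_js}(1-e^{-s})^j$ on $(0,\infty)$ is a linear combination of the functions $e^{-\lambda s}$, $\lambda\in\N$. It is the density of minus the logarithm of a $\mathrm{Beta}(\lambda_j,j+1)$ variable, so it converges weakly to $\delta_t$ as $j\to\infty$. Hence $f(X_t)\in\mathcal H$ for continuous $f$, and then for all bounded Borel $f$ by the monotone class theorem.

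If $\Phi\in\mathcal H$, then clearly $f(X_0)\Phi\in\mathcal H$. Also $\Phi(X_{t+\cdot})\in\mathcal H$: apply \eqref{SM} to $\Phi$ at the stopping time $\tau+t$, and then to $p_\Phi(X_t)$ at $\tau$. Thus $\mathcal H$ contains all products $\prod_if_i(X_{t_i})$. A second application of the monotone class theorem proves (1).

\medskip

\noindent\textbf{Step 5 (Finite energy solutions).} Let $\rho$ be a finite energy solution, and set $\mathbb Q:=\rho_0(X_0)\PP$. The density is bounded and $\F_0$-measurable. So $\mathbb Q$ solves the martingale problem and satisfies \eqref{SM}, and its marginals have bounded densities $\widetilde\rho_t$ solving \eqref{FPE} with $\widetilde\rho_0=\rho_0$.

For $\lambda\in\N$, let $u$ and $\widetilde u$ be the Laplace transforms in time of $\rho$ and $\widetilde\rho$. Both are bounded, and by \eqref{FPE},
\[
\int u\,(\lambda-L)\varphi\d x=\int\rho_0\varphi\d x=\int\widetilde u\,(\lambda-L)\varphi\d x,\quad\varphi\in C^\infty(\T^d).
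\]
We have $u\in H^1$ by the finite energy condition. We also have $\widetilde u\in H^1$, since \eqref{add} gives
\[
\Big|\int\widetilde uh\d x\Big|=\big|\E[\rho_0(X_0)I_\infty(h)]\big|\le C\|h\|_{-1},\quad h\in C^\infty(\T^d).
\]
Proposition \ref{pr:Liouville} yields $u=\widetilde u$ for all $\lambda\in\N$. By the inversion used in Step 4 and weak continuity, $\rho_t=\widetilde\rho_t$ for all $t$. This proves (2). \qed

\section{A drift with no strong Markov lift}\label{se:neg}

We write the points of $\T^d=\T^2\times\T\times\T^{d-3}$ as $(x',z,y)$, and use polar coordinates $(r,\theta)$ for $x'\in[-\frac12,\frac12)^2$. The set $\{r=0\}$ is called the \emph{axis}. Put $\varepsilon(r):=\omega(1/r)^{-1/2}$. The failure of \eqref{O} means that
\begin{equation}\label{eps}
\int_0^{1}\varepsilon(r)\,\frac{\d r}{r}<\infty,
\end{equation}
and in particular $\varepsilon(r)\to0$ as $r\to0$. We fix three smooth functions:
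\begin{itemize}
\item a probability density $\eta$ with compact support in $(-1,1)$, for which we write $\eta_r(z)=\eta(z/r)/r$;
\item a function $\zeta:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$;
\item the cutoff $\kappa(r):=\zeta(8r)$, which equals $1$ for $r\le1/8$ and $0$ for $r\ge1/4$.
\end{itemize}

\noindent\textbf{Proof of Theorem \ref{thm:neg}. Step 1 (A Cantor measure).} The integers $\alpha_j:=\lfloor\frac12\log_2\omega(2^{2^j})\rfloor$ have bounded non-negative increments. For each large $j$, choose $\alpha_{j+1}-\alpha_j$ integers in $(2^j,2^{j+1}]$, and let $\mathcal A$ be the set of all chosen integers. With $a_k:=|\mathcal A\cap[1,k]|$, the ratio $2^{a_k}/\sqrt{\omega(2^k)}$ is bounded above and away from zero.

Let $\nu$ be the law on $\T$ of $\sum_{k\notin\mathcal A}\xi_k2^{-k}$, where the $\xi_k$ are independent fair bits, and let $\C$ be its support. The measure $\nu$ has no atoms. For each $k$, the set $\C$ is covered by $2^{k-a_k}$ closed dyadic intervals of length $2^{-k}$, each of mass $2^{a_k-k}$. Consequently, for $r\le1/4$,
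\begin{equation}\label{cantor}
\nu([z-r,z+r])\le\frac{Cr}{\varepsilon(r)},\qquad\big|\{z:\dist(z,\C)\le7r\}\big|\le C\varepsilon(r).
\end{equation}
In particular $\C$ is Lebesgue-null. Define
\[
D:=\{0<r\le\tfrac14,\ \dist(z,\C)\le r\},\qquad D':=\{0<r\le\tfrac14,\ \dist(z,\C)\le7r\}.
\]
Since $\d x=r\d r\d\theta\d z\d y$, it follows from \eqref{eps} and \eqref{cantor} that
\begin{equation}\label{key}
\int_{D'}r^{-2}\d x\le C\int_0^{1/4}\varepsilon(r)\,\frac{\d r}{r}<\infty .
\end{equation}

\medskip

\noindent\textbf{Step 2 (The drift).} Let $\widetilde\eta(s):=s\eta(s)$, and set
\[
m(r,z):=(\eta_r*\nu)(z),\qquad\widetilde m(r,z):=(\widetilde\eta_r*\nu)(z),
\]
with $\widetilde\eta_r$ scaled like $\eta_r$. Differentiating the kernels gives $\partial_rm+\partial_z\widetilde m=0$. Moreover, $\int m\d z=1$ and $|\widetilde m|\le m\le C/\varepsilon(r)$, and both functions vanish when $\dist(z,\C)\ge r$. Off the axis we define
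\begin{equation}\label{drift}
b:=\kappa(r)\,\frac{\cos\theta}{r}\,\big(m\,e_r+\widetilde m\,e_z\big)-\kappa'(r)\,m\sin\theta\;e_\theta ,
\end{equation}
and on the axis we put $b=0$. This field is smooth outside $\{r=0,\ z\in\C\}$, a compact set of zero $(d-2)$-dimensional measure.

The field vanishes outside $D$, and on $D$ it is bounded by $B:=C/(r\varepsilon(r))\ge1/r$. As $\omega(B)\ge\varepsilon(r)^{-2}$, inequality \eqref{w1} gives $|b|^2/\omega(|b|)\le Cr^{-2}\mathbf 1_D$. This is integrable by \eqref{key}. Off the axis,
\[
\operatorname{div}b=\frac{\cos\theta}{r}\big(\partial_r(\kappa m)+\kappa\,\partial_z\widetilde m-\kappa'm\big)=0 .
\]
Therefore, for smooth $\varphi$ and $\delta<1/8$,
\[
\int_{\{r>\delta\}}b\cdot\nabla\varphi\d x=-\int\varphi|_{r=\delta}\,\cos\theta\;m(\delta,z)\d\theta\d z\d y .
\]
The right-hand side tends to zero with $\delta$, since $\varphi$ is continuous and $\int\cos\theta\d\theta=0$. Hence $b\in\B_\omega$.

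\medskip

From now on $\PP$ is an \emph{arbitrary} lift of the constant solution, and $W$ is the Brownian motion in \eqref{SDE}. Let $Z:=\{t\ge0:r(X_t)=0\}$ be the set of visits to the axis.

\medskip

\noindent\textbf{Step 3 (The visits are finite in number).} For $n\ge3$, let $f_n:=\zeta(n^{-1}\log(1/r))$. This is a smooth function on $\T^d$, equal to $0$ for $r\le e^{-2n}$ and to $1$ for $r\ge e^{-n}$. In between, $|\nabla f_n|\le C/(nr)$. Also $|\Delta f_n|\le C/(nr)^2$ there, because $\log r$ is harmonic. Using $\int m\d z=1$, we find
\[
\int\big(|\nabla f_n|^2+|\Delta f_n|\big)\d x\le\frac Cn,\qquad\int|b\cdot\nabla f_n|\d x\le\frac Cn\int_{e^{-2n}}^{e^{-n}}\frac{\d r}r=C .
\]
Fix $T$. By the first estimate and Doob's inequality, the martingale part of $f_n(X)$ tends to zero uniformly on $[0,T]$, a.s.\ along a subsequence.

The set $Z$ is a.s.\ Lebesgue-null, so between any two of its points there is a time at which $r(X)>0$. If $Z\cap[0,T]$ contains $k$ points, then for large $n$ the process $f_n(X)$ goes from $0$ to $1$ and back at least $k-1$ times. Thus, along the subsequence,
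\[
2(k-1)\le\liminf_n\int_0^T|Lf_n(X_t)|\d t .
\]
Fatou's lemma and the two estimates give
\begin{equation}\label{visits}
\E\big[\#(Z\cap[0,T])\big]\le1+CT .
\end{equation}

\medskip

\noindent\textbf{Step 4 (Entrance and exit angles).} Let $\varrho(r,\cdot):=\eta_r*\dist(\cdot,\C)$. Since the distance function is $1$-Lipschitz, we have $|\varrho-\dist(z,\C)|\le r$, $|\nabla\varrho|\le C$ and $|\nabla^2\varrho|\le C/r$. For $r>0$ define
\[
\chi(r,z):=\kappa(r)\,\zeta\big(\varrho(r,z)/(3r)\big).
\]
This function is smooth and vanishes outside $D'$. It equals $1$ in a neighborhood of $D\cap\{r<1/8\}$, and $|\nabla^j\chi|\le Cr^{-j}$ for $j=1,2$.

Consider test functions of the form
\[
H(t,x):=\phi(t,z,y)\,g(\theta)\,\chi(r,z),
\]
where $g$ is smooth on the circle and $\phi$ is smooth with compact support in $\{t>0\}$. These are discontinuous at the axis, and $|\nabla H|^2+|\Delta H|\le Cr^{-2}\mathbf 1_{D'}$. For $r<1/8$ the drift has no angular component and $\nabla\chi=0$ on $D$, so that $b\cdot\nabla H=g\chi\,b\cdot\nabla\phi$. Hence $|b\cdot\nabla H|\le C|b|$ everywhere off the axis. By \eqref{key}, both $|\nabla H|^2$ and $LH$, computed pointwise off the axis, are integrable on $(0,\infty)\times\T^d$. As the marginals of $X$ are uniform,
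\[
S_t:=\int_0^t(\partial_s+L)H(s,X_s)\d s+\sqrt2\int_0^t\nabla H(s,X_s)\cdot\mathrm dW_s
\]
is a continuous process whose martingale part is bounded in $L^2$.

Apply It\^o's formula to the smooth functions $f_nH$ and use the local property of stochastic integrals. It follows that a.s.\ $H(t,X_t)-S_t$ is constant on each component of $(0,\infty)\setminus Z$. By \eqref{visits}, the process $H(t,X_t)$ therefore has one-sided limits $H_\pm(\tau)$ at each positive $\tau\in Z$. Since $H$ vanishes for small and for large times,
\[
\sum_{\tau\in Z}\big(H_+(\tau)-H_-(\tau)\big)=-S_\infty .
\]
The expectation of the right-hand side is $-\iint LH\d x\d t$, as the time derivative integrates to zero. To compute it, the divergence theorem gives, for $\delta<1/8$,
\[
-\int_{\{r>\delta\}}LH\d x=\int\big(\delta\,\partial_rH|_{r=\delta}+\phi\,g\cos\theta\;m(\delta,z)\big)\d\theta\d z\d y .
\]
The first term on the right is $O(\varepsilon(\delta))$ by \eqref{cantor}, and $m(\delta,z)\d z\to\nu$ weakly. We conclude that
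\begin{equation}\label{balance}
\E\sum_{\tau\in Z}\big(H_+(\tau)-H_-(\tau)\big)=\int\phi(t,z,y)\,g(\theta)\cos\theta\d t\,\nu(\mathrm dz)\d y\d\theta .
\end{equation}

Now take $g=\cos$ and $g=\sin$, with $\phi=1$ on larger and larger time intervals. This shows that a.s.\ the complex numbers
\[
\gamma_\pm(\tau):=\lim_{s\downarrow0}\,(\chi e^{i\theta})(X_{\tau\pm s})
\]
exist for all positive $\tau\in Z$. Write $(z_\tau,y_\tau)$ for the last coordinates of $X_\tau$. For general $\phi$ and $g$ we then have
\[
H_\pm(\tau)=\phi(\tau,z_\tau,y_\tau)\,|\gamma_\pm(\tau)|\,g(\arg\gamma_\pm(\tau)),
\]
with $\arg0:=0$. Define the non-negative measures
\[
\pi_\pm:=\E\sum_{0<\tau\in Z}|\gamma_\pm(\tau)|\,\delta_{(\tau,\,z_\tau,\,y_\tau,\,\arg\gamma_\pm(\tau))},
\]
which are locally finite by \eqref{visits}. Identity \eqref{balance} says that $\pi_+-\pi_-=\cos\theta\d t\,\nu(\mathrm dz)\d y\d\theta$. Therefore
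\begin{equation}\label{dom}
\pi_+\ge(\cos\theta)^+\d t\,\nu(\mathrm dz)\d y\d\theta .
\end{equation}

\medskip

\noindent\textbf{Step 5 (Failure of the strong Markov property).} Suppose that $\PP$ is strong Markov. For rational $q>0$, let $\sigma_q:=\inf\{t\ge q:r(X_t)=0\}$. On $\{\sigma_q<\infty\}$, the variable $\gamma_+(\sigma_q)$ is both $\F_{\sigma_q+}$-measurable and a function of the path $X_{\sigma_q+\cdot}$. So it is conditionally independent of itself given $(\sigma_q,X_{\sigma_q})$. This means that
\[
\arg\gamma_+(\sigma_q)=\vartheta_q(\sigma_q,z_{\sigma_q},y_{\sigma_q})\quad\text{a.s.\ on }\{\sigma_q<\infty\}
\]
for some Borel function $\vartheta_q$. By \eqref{visits}, every positive point of $Z$ equals some $\sigma_q$. Hence $\pi_+$ is concentrated on the countable union of the graphs $\{\theta=\vartheta_q(t,z,y)\}$. By Fubini's theorem, this union is a null set for the non-zero measure on the right-hand side of \eqref{dom}, a contradiction. \qed

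\section{A field with no raw strong Markov lift}\label{se:raw}

The example is a chain of tangent periodic orbits. The Markov property at the points of tangency forces a birth and death chain that explodes.

\medskip

\noindent\textbf{Proof of Theorem \ref{thm:raw}. Step 1 (Construction).} Choose $0=R_0<R_1<\cdots$ with $R_k\to\infty$ and $\int_{R_k/2}^\infty w\le4^{-k}$ for $k\ge1$. Put $h_k:=(R_k,0)$. For $k\ge1$, let $\Gamma_k$ be the circle with diameter $[h_{k-1},h_k]$, and let $\ell_k$ be its arclength measure. Orient consecutive circles oppositely, so that their unit tangents agree at the common point.

Choose a continuous $V>0$ on $\R^2$ with $\int V^{-1}\d\ell_k\le4^{-k}$ for all $k$. On the closed set $\Gamma:=\bigcup_k\Gamma_k$, let $b$ be $V$ times the unit tangent, and extend it continuously to $\R^2$. Define
\[
\mu:=c\sum_{k\ge1}2^k\,V^{-1}\ell_k,
\]
with $c$ chosen to make $\mu$ a probability measure. Clearly $\operatorname{div}(b\mu)=0$. A point of $\Gamma_k$ at arclength distance $s$ from $h_{k-1}$ has $|x|\ge R_{k-1}/2+s/\pi$. Thus $\int w(|x|)\d\ell_k\le2\pi\,4^{1-k}$ for $k\ge2$, and $\int w(|x|)|b|\d\mu<\infty$.

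Draw $X_0$ from $\mu$ and let it travel forever around its own circle with velocity $b$. This is a stationary lift. At a fixed time the position is a.s.\ none of the $h_k$, so it determines the future. The lift is therefore Markov, which proves (1).

\medskip

\noindent\textbf{Step 2 (Turning probabilities).} Let $\PP$ be any lift. Almost every path stays in $\Gamma$ and solves $\dot X=b(X)$. Since $b$ does not vanish on $\Gamma$, the path runs along half-circles from one of the points $h_k$ to a neighboring one.

Fix $k\ge1$, and let $\delta_k>0$ be smaller than the travel time of each half-circle adjacent to $h_k$. For $s\ge0$, let $\sigma$ be the first visit to $h_k$ at or after time $s$. Take $0<u\le\delta_k$ and $j\in\{k,k+1\}$. The event that $\sigma<s+u$ and the path leaves $h_k$ along $\Gamma_j$ is a.s.\ the event that $X_{s+u}$ lies on the outgoing half of $\Gamma_j$ within travel time $u$ of $h_k$. As $X_{s+u}\sim\mu$, its probability is $c\,2^ju$. So, on $\{\sigma<s+\delta_k\}$, the conditional probability of heading for $h_{k+1}$ given $(\sigma,X_\sigma)$ is $2/3$.

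\medskip

\noindent\textbf{Step 3 (Explosion).} Suppose that $\PP$ is raw strong Markov. Then the probability in Step 2 is also $2/3$ conditionally on $\F_\sigma$. Let $\tau_0<\tau_1<\cdots$ be the successive visits to $\{h_k:k\ge0\}$, and write $X_{\tau_n}=h_{\xi_n}$. On the event $\{\xi_n=k,\ s\le\tau_n<s+\delta_k\}$ we have $\tau_n=\sigma$, and $\F_{\tau_n}$ and $\F_\sigma$ have the same trace. Letting $s$ run through the multiples of $\delta_k$, we obtain
\[
\PP(\xi_{n+1}=\xi_n+1\,|\,\F_{\tau_n})=2/3\quad\text{on }\{\xi_n\ge1\}.
\]
From $h_0$ the path necessarily goes to $h_1$. Thus $(\xi_n)$ is a reflected random walk with positive drift. It tends to infinity and visits each state at most three times on average. Since $\tau_{n+1}-\tau_n\le4^{-\xi_n}$,
\[
\E\Big[\sup_n\tau_n-\tau_0\Big]\le3\sum_{k\ge0}4^{-k}<\infty .
\]
The path is therefore a.s.\ unbounded on a bounded time interval. This contradicts its continuity and proves (2). \qed

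\end{document}
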